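\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Rates of Vanishing Viscosity for MFGs]{Optimal Dimension-Free Rates of Vanishing Viscosity for Mean Field Games with Local Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast weak solutions of second-order mean field games (MFGs) with a local coupling approach their first-order limit as the viscosity $\nu$ tends to zero. Tang and Zhang gave a rate for the squared error whose exponent is at most $\frac12$, and is of order $\frac1d$ when the Hamiltonian and the coupling grow slowly. They asked whether this reflects a phase transition in the dependence on the dimension $d$. We show that it does not. Under their assumptions the squared error in the density is $O(\nu^{1/2})$, in every dimension and for all growth exponents. Under one-sided bounds on the second derivatives of the data it is $O(\nu)$. The same rates hold for the gradient of the value function, weighted by a local average of the density. Both exponents are the best possible for a density estimate that is uniform in the data. The proof doubles the space variable in the duality gap, using a heat kernel that cancels the difference of the viscosities exactly.
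\end{abstract}

\maketitle

\section{Introduction}

Mean field games (MFGs), introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, describe the equilibria of differential games played by a continuum of small agents. We consider the system
\begin{equation}\label{mfg}
\left\{
\begin{aligned}
&-\partial_t u_\nu-\nu\Delta u_\nu+H(x,Du_\nu)=f(x,m_\nu),\\
&\partial_t m_\nu-\nu\Delta m_\nu-\nabla\cdot\big(m_\nu D_pH(x,Du_\nu)\big)=0\qquad\text{in }\Omega:=(0,T)\times\bbT^d,\\
&m_\nu(0,\cdot)=\bar m,\qquad u_\nu(T,\cdot)=\bar u,
\end{aligned}
\right.
\end{equation}
where $\bbT^d=\bbR^d/\bbZ^d$. Here $u_\nu$ is the value function of an agent, $m_\nu$ is the density of the population, and $\nu\in[0,1]$ measures the noise. The Hamiltonian is convex and grows like $|p|^r$. The coupling is \emph{local}: it is an increasing function of the number $m_\nu(t,x)$, and it grows like $m^{q-1}$. We write $(u,m)$ for the solution with $\nu=0$.

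Our subject is the rate at which $(u_\nu,m_\nu)$ tends to $(u,m)$. Tang and Zhang \cite{TZ} raised this question for two reasons. Adding viscosity is a practical way to compute first-order MFGs, and the rate measures the resulting bias. Also, the case $H=\frac12|p|^2$, $f=m$ appears in the weak noise theory for the KPZ equation.

Let us recall what is known. For a single Hamilton--Jacobi equation the classical rate is $\nu^{1/2}$ \cite{CL}. For uniformly convex Hamiltonians and semiconcave data it improves to $\nu$ in $L^1$ \cite{LT}, and to $\nu|\log\nu|$ in $L^\infty$ \cite{CD,CiG}. For MFGs with a nonlocal, regularizing coupling, the rates of \cite{TZ} were improved by Yu, Du and Tang \cite{YDT} and by Ciampa and Goffi \cite{CG}. In particular, \cite{CG} bounds the Lasry--Lions monotonicity quantities by $O(\nu)$. That proof uses uniform semiconcavity of $u_\nu$ and uniform boundedness of $m_\nu$, which are not available for a general local coupling.

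For local couplings, weak solutions were constructed by convex duality in \cite{Car,CGPT}, and \cite{CGPT} proves convergence as $\nu\to0$ without a rate. To our knowledge the only rate is that of \cite[Theorem 4.3]{TZ}. (Numbered references to \cite{TZ} are to its arXiv version of March 2023.) For $H=\frac1r|p|^r$ and $f=m^{q-1}$ it reads
\begin{equation}\label{old}
\iint_\Omega \big|m_\nu^{q/2}-m^{q/2}\big|^2+\iint_\Omega m\,\big|J(Du_\nu)-J(Du)\big|^2\lesssim\nu^{\frac1{1+\beta}},
\end{equation}
where $J(p):=|p|^{r/2-1}p$ and
\[
\beta:=\max\Big\{\frac{qr}{2qr-q-r},1\Big\}(d+1)-d .
\]
The exponent in \eqref{old} equals $\frac12$ if $\frac1q+\frac1r\le1$, and it decays like $\frac1d$ otherwise. The first open problem in \cite{TZ} asks whether it is tight, and whether a phase transition occurs at $\frac1q+\frac1r=1$.

Our results are as follows. We denote by $G_s$ the heat kernel on $\bbT^d$, and by $\sigma\in[1,2]$ the regularity of the data in $x$. The assumptions of \cite{TZ} give $\sigma=1$, and $\calC^{1,1}$ data give $\sigma=2$.

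\begin{enumerate}[itemsep=3pt]
\item[(a)] {\bf Dimension-free rates.} For all $d\ge1$ and all $q,r>1$,
\begin{equation}\label{new}
\iint_\Omega \big|m_\nu^{q/2}-m^{q/2}\big|^2+\iint_\Omega (G_\nu*m)\,\big|J(Du_\nu)-J(Du)\big|^2\lesssim\nu^{\sigma/2}.
\end{equation}
Theorem \ref{T.main} proves this for general $H$ and $f$, and for any two viscosities. Thus under the assumptions of \cite{TZ} the exponent never falls below $\frac12$, and there is no phase transition of the proposed kind. For the power model with $\bar m\in\calC^{1,1}$ the exponent is $1$, at least twice that of \eqref{old} for every $(d,q,r)$.

\item[(b)] {\bf The weight in the gradient estimate.} In \eqref{new} the weight is the average of $m$ at the scale $\sqrt\nu$. For the power model it can be replaced by $\min\{m,m_\nu\}$. If $q\le2\le r$ and $\sigma=2$, it can be replaced by $m+m_\nu$ (Theorem \ref{T.weight}). For quadratic Hamiltonians we obtain the rate $\nu$ with the weight $m_\nu$, for every $q$ and with $\bar m$ only of class $\calC^1$ (Theorem \ref{T.quad}). In the KPZ case this improves $\|m_\nu-m\|_{L^2}\lesssim\nu^{1/4}$ to $\nu^{1/2}$. We do not obtain the weight $m$ in full generality. Remark \ref{R.TZ} explains why the argument given for \eqref{old} does not obtain it either.

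\item[(c)] {\bf Optimality.} For every $(d,q,r,\sigma)$, the supremum of the density error over data with given structural constants is of exact order $\nu^{\sigma/2}$ (Theorem \ref{T.sharp}). The data that realize this order depend on $\nu$.
\end{enumerate}

In \cite{TZ} the value function is mollified, and the term $\nu\Delta u$ is treated as an error in $L^{q'}$. When $r<q'$, this costs a power of the mollification parameter that depends on $d$. We avoid this term altogether. If $m$ solves a continuity equation with viscosity $b$, then $G_{\tau(t)}*m(t)$ solves one with viscosity $b+\tau'$, and $\tau'$ may have either sign. So each density, after convolution, is an exact test function for the other Hamilton--Jacobi equation. We then keep the Fenchel gaps in two space variables, instead of discarding them by Jensen's inequality.

Several ingredients are borrowed. Doubling the variables to obtain a rate goes back to Kuznetsov \cite{Kuz}. The use of the duality gap is the method of Brenier \cite{Bre} and of Prosinski and Santambrogio \cite{PS}, which \cite{TZ} applied to this problem. For equal viscosities, our key inequality is a Gaussian average of the translation estimate of Graber and M\'esz\'aros \cite{GM}. Regularization by the heat flow, and the entropy identity used in Theorem \ref{T.quad}, are familiar from small noise limits of Schr\"odinger problems \cite{BM}; entropy estimates are also used in \cite{CD}.

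Section \ref{S2} contains the assumptions and the facts about weak solutions that we need. Section \ref{S3} proves the key inequality, and Section \ref{S4} the main theorem. Section \ref{S5} treats unaveraged weights, and Section \ref{S6} the lower bounds. Section \ref{S7} lists some open problems.

\section{Assumptions and Preliminaries}\label{S2}

Fix $q,r>1$, with conjugate exponents $q',r'$, and a constant $C_0\ge1$. The first three assumptions are those of \cite{TZ}.

\begin{itemize}[itemsep=3pt]
\item[(H1)] (Coupling) $f:\bbT^d\times[0,\infty)\to\bbR$ is continuous and strictly increasing in $m$, with $f(x,0)=0$ and
\[
C_0^{-1}m^{q-1}-C_0\le f(x,m)\le C_0m^{q-1}+C_0 .
\]
\item[(H2)] (Hamiltonian) $H$ is continuous, and strictly convex and differentiable in $p$. Moreover $D_pH$ is continuous, and
\[
C_0^{-1}|p|^r-C_0\le H(x,p)\le C_0|p|^r+C_0 .
\]
\item[(H3)] (Data) $\bar m$ is a probability density, and $\|\bar m\|_{\calC^1}+\|\bar u\|_{\calC^2}\le C_0$.
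\end{itemize}

Set $F(x,m):=\int_0^mf(x,s)\,ds$ for $m\ge0$, and $F:=+\infty$ for $m<0$. Let $H^*$ and $F^*$ be the Fenchel conjugates in the second variable. Then $H^*$, $F$ and $F^*$ satisfy two-sided bounds like those above, with the powers $|\xi|^{r'}$, $m^q$ and $\alpha^{q'}$ (for $m,\alpha\ge0$). We write
\[
\Gamma_H(x,p,\xi):=H(x,p)+H^*(x,\xi)-p\cdot\xi,\qquad
\Gamma_F(x,m,\alpha):=F(x,m)+F^*(x,\alpha)-m\alpha
\]
for the Fenchel gaps, which are nonnegative.

The heat kernel $G_s(x):=\sum_{k\in\bbZ^d}(4\pi s)^{-d/2}e^{-|x+k|^2/4s}$ is even, has unit mass, solves $\partial_sG_s=\Delta G_s$, and satisfies
\begin{equation}\label{kernel}
G_s\le (s'/s)^{d/2}\,G_{s'}\qquad\text{for }0<s\le s'.
\end{equation}
Convolutions are always taken in space. For $\sigma\in[1,2]$ we consider two one-sided regularity conditions, followed by the coercivity conditions of \cite{TZ}.

\begin{itemize}[itemsep=3pt]
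\item[(H4$_\sigma$)] (Regularity of the coefficients) For all $s>0$, $\xi\in\bbR^d$ and $m\ge0$,
\begin{align*}
G_s*H^*(\cdot,\xi)-H^*(\cdot,\xi)&\le C_0\,s^{\sigma/2}(1+|\xi|^{r'}),\\
G_s*F(\cdot,m)-F(\cdot,m)&\le C_0\,s^{\sigma/2}(1+m^q).
\end{align*}
\item[(I$_\sigma$)] (Regularity of the initial density) For all $s>0$,
\[
\omega(s):=\max_{\bbT^d}\,(\bar m-G_s*\bar m)\le C_0\,s^{\sigma/2}.
\]
\item[(H5-1)] (Coercivity of $H$) There are $c_0>0$ and Borel maps $J_1,J_1^*$ such that
\[
\Gamma_H(x,p,\xi)\ge c_0|J_1(x,p)-J_1^*(x,\xi)|^2\qquad\text{for all }p,\xi\in\bbR^d.
\]
\item[(H5-2)] (Coercivity of $F$) There are $c_0>0$ and Borel maps $J_2,J_2^*$ such that
\[
\Gamma_F(x,m,\alpha)\ge c_0|J_2(x,m)-J_2^*(x,\alpha)|^2\qquad\text{for all }m,\alpha\ge0.
\]
\end{itemize}
The equality cases of Fenchel's inequality give
\begin{equation}\label{JJ}
J_1^*(x,D_pH(x,p))=J_1(x,p),\qquad J_2^*(x,f(x,m))=J_2(x,m).
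\end{equation}
Throughout, $C$ denotes a constant that depends only on $d,T,q,r,\sigma,C_0$ and $c_0$.

\begin{remark}\label{R.ass}
1. The assumptions of \cite[Theorem 4.3]{TZ} imply (H4$_1$) and (I$_1$), after enlarging $C_0$. Indeed, a Lipschitz function $g$ satisfies $|G_s*g-g|\le\sqrt{2ds}\,\|Dg\|_\infty$, so (I$_1$) follows from (H3). Condition (H4) of \cite{TZ} requires $F(\cdot,m)$ to be Lipschitz with constant $C_0(1+m^q)$, and
\[
H(x+z,p/\theta)\le H(x,p)/\theta+C_2\eps\qquad\text{for }|z|\le\eps\le1,\quad \theta:=1+C_1\eps .
\]
Taking conjugates gives $H^*(x+z,\xi)\ge H^*(x,\xi)/\theta-C_2\eps$. Hence $H^*(\cdot,\xi)$ is Lipschitz, with constant at most a multiple of $1+|\xi|^{r'}$.

2. If $\Delta g\le M$ in the sense of distributions, then $G_s*g-g\le Ms$. So (H4$_2$) and (I$_2$) hold when
\[
\Delta_xH^*\le C_0(1+|\xi|^{r'}),\qquad \Delta_xF\le C_0(1+m^q),\qquad \Delta\bar m\ge-C_0 .
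\]
Bounds in $\calC^{1,\sigma-1}$ give the intermediate cases. If $H$ and $f$ do not depend on $x$, then (H4$_2$) is automatic.

3. For $H=\frac1r|p|^r+V(x)$ and $f=m^{q-1}$, the coercivity conditions hold with
\[
J_1=|p|^{r/2-1}p,\qquad J_1^*=|\xi|^{r'/2-1}\xi,\qquad J_2=m^{q/2},\qquad J_2^*=\alpha^{q'/2};
\]
see \cite{PS} and \cite[Remark 4.1]{TZ}.
\end{remark}

\subsection{Weak solutions and the optimization problem}
We use weak solutions in the sense of \cite{CGPT} and \cite[Section 3]{TZ}. Write
\[
\alpha_\nu:=f(\cdot,m_\nu),\qquad \xi_\nu:=D_pH(\cdot,Du_\nu).
\]
Apart from a higher integrability of $u_\nu$ that we do not use, the definition consists of the following properties.
\begin{itemize}[itemsep=3pt]
\item[(i)] We have $u_\nu\in L^1(\Omega)$, $Du_\nu\in L^r(\Omega)$, $0\le m_\nu\in L^q(\Omega)$ and $m_\nu|\xi_\nu|^{r'}\in L^1(\Omega)$.
\item[(ii)] For every nonnegative $\zeta\in\calC_c^\infty((0,T]\times\bbT^d)$,
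\begin{equation}\label{sub}
\iint_\Omega u_\nu\partial_t\zeta+\nu Du_\nu\cdot D\zeta+\zeta\big(H(x,Du_\nu)-\alpha_\nu\big)\le\int_{\bbT^d}\bar u\,\zeta(T).
\end{equation}
\item[(iii)] In the sense of distributions, $\partial_tm_\nu=\nu\Delta m_\nu+\nabla\cdot(m_\nu\xi_\nu)$ and $m_\nu(0)=\bar m$. In particular, $t\mapsto m_\nu(t)$ is a weakly continuous curve of probability measures on $[0,T]$.
\item[(iv)] We have
\[
\iint_\Omega m_\nu\big(\alpha_\nu+H^*(x,\xi_\nu)\big)+\int_{\bbT^d}\bar u\,dm_\nu(T)=\langle u_\nu(0),\bar m\rangle .
\]
\end{itemize}
Here $\langle u_\nu(0),\phi\rangle:=\lim_{\eps\to0}\frac1\eps\int_0^\eps\int_{\bbT^d}u_\nu\phi$ for $\phi\in\calC^1(\bbT^d)$. The limit exists by \cite[Lemma 5.1]{CGPT}: for $\phi\ge0$, \eqref{sub} makes $t\mapsto\int u_\nu(t)\phi$ the sum of a nondecreasing function and an absolutely continuous one.

Let $\calK_\nu$ be the set of integrable pairs $(\rho,w)$ with $\rho\ge0$, $\partial_t\rho-\nu\Delta\rho+\nabla\cdot w=0$ and $\rho(0)=\bar m$. Define
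\[
\calB(\rho,w):=\iint_\Omega\rho\,H^*\Big(x,-\frac w\rho\Big)+F(x,\rho)+\int_{\bbT^d}\bar u\,d\rho(T),\qquad
\Phi(\nu):=\inf_{\calK_\nu}\calB .
\]
Where $\rho=0$, the first term is $0$ if $w=0$ and $+\infty$ otherwise.

\begin{theorem}[{\cite{CGPT}; \cite[Theorem 3.2 and Proposition 3.3]{TZ}}]\label{T.exist}
Assume {\rm(H1)--(H3)}. There is a constant $C_*\ge0$, depending only on $C_0$ and $T$, such that for each $\nu\in[0,1]$ the system \eqref{mfg} has a weak solution with $u_\nu\ge-C_*$. For every weak solution, $(m_\nu,-m_\nu\xi_\nu)$ is the unique minimizer of $\calB$ over $\calK_\nu$.
\end{theorem}

We use the form of this result given in \cite{TZ}. The paper \cite{CGPT} allows variable diffusion matrices and assumes in addition that $\bar m>0$ and, in the second-order case, that $r\ge q'$.

From now on, $(u_\nu,m_\nu)$ is any weak solution with $u_\nu\ge-C_*$. Since $m_\nu$ is unique, our estimates for the density hold for all weak solutions. As $m_\nu\alpha_\nu=F(x,m_\nu)+F^*(x,\alpha_\nu)$, property (iv) can be written as
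\begin{equation}\label{dual}
\iint_\Omega F^*(x,\alpha_\nu)-\langle u_\nu(0),\bar m\rangle=-\Phi(\nu).
\end{equation}

\begin{lemma}\label{L.bounds}
Assume {\rm(H1)--(H3)}. For all $\nu\in[0,1]$,
\begin{equation}\label{bounds}
\iint_\Omega m_\nu^q+m_\nu|\xi_\nu|^{r'}+|Du_\nu|^r\le C,\qquad \|u_\nu\|_{L^\infty(0,T;L^1(\bbT^d))}\le C .
\end{equation}
For every $\phi\in\calC^1(\bbT^d)$ with zero mean,
\begin{equation}\label{trace}
\langle u_\nu(0),\phi\rangle\le C\max\phi .
\end{equation}
For every nonnegative $\zeta\in W^{1,1}(0,T;\calC^1(\bbT^d))$,
\begin{equation}\label{test}
\langle u_\nu(0),\zeta(0)\rangle+\iint_\Omega u_\nu\partial_t\zeta+\nu Du_\nu\cdot D\zeta+\zeta\big(H(x,Du_\nu)-\alpha_\nu\big)\le\int_{\bbT^d}\bar u\,\zeta(T).
\end{equation}
\end{lemma}

\begin{proof}
The competitor $(G_{\nu t}*\bar m,0)\in\calK_\nu$ shows that $\Phi(\nu)\le C$. The growth of $H^*$ and $F$ then bounds the first two terms in \eqref{bounds}, and hence $\|\alpha_\nu\|_{L^1(\Omega)}$. Test functions in \eqref{sub} that depend only on time give, for a.e.\ $t$,
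\[
\int_{\bbT^d}u_\nu(t)+\int_t^T\!\!\int_{\bbT^d}H(x,Du_\nu)\le\int_{\bbT^d}\bar u+\iint_\Omega\alpha_\nu\le C .
\]
Together with $u_\nu\ge-C_*$ and (H2), this proves the rest of \eqref{bounds}. The functional $\phi\mapsto\langle u_\nu(0),\phi\rangle+C_*\int\phi$ is positive, and its value at $\phi=1$ is at most $C$. This gives \eqref{trace}.

We have $u_\nu\in L^\infty(0,T;L^1)$, while $Du_\nu$, $H(x,Du_\nu)$ and $\alpha_\nu$ are integrable. So both sides of \eqref{sub} are continuous on $W^{1,1}(0,T;\calC^1)$, a space that embeds in $\calC([0,T];\calC^1)$. By mollification, \eqref{sub} holds for all nonnegative $\zeta$ in this space with $\zeta(0)=0$. For general $\zeta\ge0$, apply it to $\min\{t/\eps,1\}\zeta$ and let $\eps\to0$.
\end{proof}

\section{Comparison of Two Viscosities}\label{S3}

Let $a,b\in[0,1]$, and let $\tau:[0,T]\to(0,\infty)$ be affine. We measure the Fenchel gaps between the value function with viscosity $a$ at a point $x$ and the population with viscosity $b$ at a nearby point $y$:
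\begin{align*}
\calH^\tau_{a,b}&:=\int_0^T\!\!\iint_{\bbT^{2d}}G_{\tau(t)}(x-y)\,m_b(t,y)\,\Gamma_H\big(x,Du_a(t,x),\xi_b(t,y)\big)\,dx\,dy\,dt,\\
\calF^\tau_{a,b}&:=\int_0^T\!\!\iint_{\bbT^{2d}}G_{\tau(t)}(x-y)\,\Gamma_F\big(x,m_b(t,y),\alpha_a(t,x)\big)\,dx\,dy\,dt .
\end{align*}
Both are nonnegative. Since the kernel is bounded, \eqref{bounds} and Young's inequality show that each term of $\Gamma_H$ and $\Gamma_F$ contributes a finite integral. When $\tau$ is a constant $s$, we write $\calH^s_{a,b}$ and $\calF^s_{a,b}$.

\begin{proposition}\label{P.key}
Assume {\rm(H1)--(H3)} and {\rm(H4$_\sigma$)}. Let $\bar\tau:=\max_{[0,T]}\tau$ and $\zeta(t):=G_{\tau(t)}*m_b(t)$. Then
\begin{equation}\label{key}
\calH^\tau_{a,b}+\calF^\tau_{a,b}\le\Phi(b)-\Phi(a)+C\bar\tau^{\sigma/2}+C\omega(\tau(0))+(\tau'+b-a)\iint_\Omega Du_a\cdot D\zeta .
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $Q(t):=G_{\tau(t)}*(m_b\xi_b)(t)$. The kernel $G_{\tau(t)}$ is smooth on $[0,T]\times\bbT^d$, and $m_b\xi_b\in L^1(\Omega)$. Hence, by (iii), $\zeta\in W^{1,1}(0,T;\calC^k(\bbT^d))$ for every $k$, and
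\begin{equation}\label{zeta}
\partial_t\zeta=(\tau'+b)\Delta\zeta+\nabla\cdot Q .
\end{equation}
We use $\zeta$ in \eqref{test} with $\nu=a$, and integrate by parts in $x$ in the term $u_a\partial_t\zeta$. This gives
\begin{multline}\label{step1}
\iint_\Omega\zeta\big(H(x,Du_a)-\alpha_a\big)-Du_a\cdot Q\\
\le\int_{\bbT^d}\bar u\,\zeta(T)-\langle u_a(0),\zeta(0)\rangle+(\tau'+b-a)\iint_\Omega Du_a\cdot D\zeta .
\end{multline}

{\bf Step 2.} Expanding $\Gamma_H$ and $\Gamma_F$, we see that $\calH^\tau_{a,b}+\calF^\tau_{a,b}$ equals the left-hand side of \eqref{step1} plus $\iint_\Omega F^*(x,\alpha_a)+R$, where
\[
R:=\int_0^T\!\!\iint_{\bbT^{2d}}G_{\tau(t)}(x-y)\Big[m_b(t,y)H^*\big(x,\xi_b(t,y)\big)+F\big(x,m_b(t,y)\big)\Big]dx\,dy\,dt .
\]
We integrate first in $x$. By (H4$_\sigma$) and \eqref{bounds},
\[
R\le\iint_\Omega\big[m_bH^*(y,\xi_b)+F(y,m_b)\big]\,dy\,dt+C\bar\tau^{\sigma/2}.
\]
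By (H3), $|G_s*\bar u-\bar u|\le C\min\{s,\sqrt s\}\le Cs^{\sigma/2}$. Therefore
\[
\int_{\bbT^d}\bar u\,\zeta(T)=\int_{\bbT^d}(G_{\tau(T)}*\bar u)\,dm_b(T)\le\int_{\bbT^d}\bar u\,dm_b(T)+C\bar\tau^{\sigma/2}.
\]
Adding the last two displays and using Theorem \ref{T.exist}, we obtain
\begin{equation}\label{step2}
R+\int_{\bbT^d}\bar u\,\zeta(T)\le\Phi(b)+C\bar\tau^{\sigma/2}.
\end{equation}

{\bf Step 3.} Since $\zeta(0)=G_{\tau(0)}*\bar m$, it follows from \eqref{dual} and \eqref{trace} that
\[
\iint_\Omega F^*(x,\alpha_a)-\langle u_a(0),\zeta(0)\rangle=-\Phi(a)+\langle u_a(0),\bar m-G_{\tau(0)}*\bar m\rangle\le-\Phi(a)+C\omega(\tau(0)).
\]
Combining this with \eqref{step1} and \eqref{step2} proves \eqref{key}.
\end{proof}

The next lemma returns from two space variables to one. It requires no regularity of $J_1$ or $J_2$.

\begin{lemma}\label{L.tri}
Assume {\rm(H1)--(H3)}, and let $s>0$. Under {\rm(H5-1)},
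\[
c_0\iint_\Omega(G_s*m_b)\,|J_1(x,Du_a)-J_1(x,Du_b)|^2\le2\big(\calH^s_{a,b}+\calH^s_{b,b}\big).
\]
Under {\rm(H5-2)},
\[
c_0\iint_\Omega|J_2(x,m_a)-J_2(x,m_b)|^2\le2\big(\calF^s_{a,b}+\calF^s_{b,b}\big).
\]
\end{lemma}

\begin{proof}
We omit the variable $t$. Inserting $J_1^*(x,\xi_b(y))$ and using (H5-1) twice, we get
\[
c_0|J_1(x,Du_a(x))-J_1(x,Du_b(x))|^2\le2\Gamma_H\big(x,Du_a(x),\xi_b(y)\big)+2\Gamma_H\big(x,Du_b(x),\xi_b(y)\big).
\]
Integrating against $G_s(x-y)m_b(y)$ gives the first claim. By \eqref{JJ}, $J_2(x,m_a(x))=J_2^*(x,\alpha_a(x))$, and the same holds for $b$. Inserting $J_2(x,m_b(y))$, we get
\[
c_0|J_2(x,m_a(x))-J_2(x,m_b(x))|^2\le2\Gamma_F\big(x,m_b(y),\alpha_a(x)\big)+2\Gamma_F\big(x,m_b(y),\alpha_b(x)\big).
\]
Integrating against $G_s(x-y)$ gives the second claim.
\end{proof}

\section{Vanishing Viscosity Limit -- General Hamiltonians}\label{S4}

We can now prove the main theorem. The vanishing viscosity limit is the case $\nu'=0$.

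\begin{theorem}\label{T.main}
Assume {\rm(H1)--(H3)}, {\rm(H4$_\sigma$)} and {\rm(I$_\sigma$)} for some $\sigma\in[1,2]$. Let $\nu,\nu'\in[0,1]$ and $\delta:=|\nu-\nu'|>0$. Then
\begin{equation}\label{m1}
|\Phi(\nu)-\Phi(\nu')|\le C\delta^{\sigma/2}.
\end{equation}
If {\rm(H5-2)} holds, then
\begin{equation}\label{m2}
\iint_\Omega|J_2(x,m_\nu)-J_2(x,m_{\nu'})|^2\le C\delta^{\sigma/2}.
\end{equation}
If {\rm(H5-1)} holds, then
\begin{equation}\label{m3}
\iint_\Omega\big(G_\delta*(m_\nu+m_{\nu'})\big)\,|J_1(x,Du_\nu)-J_1(x,Du_{\nu'})|^2\le C\delta^{\sigma/2}.
\end{equation}
If moreover $J_1^*$ does not depend on $x$, then \eqref{m3} also holds with the weight $\min\{m_\nu,m_{\nu'}\}$.
\end{theorem}

\begin{proof}
{\bf Step 1.} For each of the four pairs $(a,b)\in\{\nu,\nu'\}^2$, take
\[
\tau(t):=\delta+(a-b)t+(b-a)_+T .
\]
Then $\tau'=a-b$, so the last term of \eqref{key} vanishes. Also $\delta\le\tau\le(1+T)\delta$ on $[0,T]$. By Proposition \ref{P.key} and (I$_\sigma$),
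\begin{equation}\label{four}
0\le\calH^\tau_{a,b}+\calF^\tau_{a,b}\le\Phi(b)-\Phi(a)+C\delta^{\sigma/2}.
\end{equation}
The pairs $(\nu,\nu')$ and $(\nu',\nu)$ give \eqref{m1}.

{\bf Step 2.} By \eqref{kernel}, $G_\delta\le(1+T)^{d/2}G_{\tau(t)}$. So \eqref{four} and \eqref{m1} imply
\begin{equation}\label{all}
\calH^\delta_{a,b}+\calF^\delta_{a,b}\le C\delta^{\sigma/2}\qquad\text{for all }(a,b)\in\{\nu,\nu'\}^2 .
\end{equation}
Lemma \ref{L.tri} with $s=\delta$, applied to $(a,b)=(\nu,\nu')$ and to $(a,b)=(\nu',\nu)$, now gives \eqref{m2} and \eqref{m3}.

{\bf Step 3.} Suppose that $J_1^*=J_1^*(\xi)$, and set $\mu:=\min\{m_\nu,m_{\nu'}\}$. Inserting $J_1(x,Du_\nu(x))$, we find
\[
c_0\,\mu(y)\,|J_1^*(\xi_\nu(y))-J_1^*(\xi_{\nu'}(y))|^2\le2\sum_{b\in\{\nu,\nu'\}}m_b(y)\,\Gamma_H\big(x,Du_\nu(x),\xi_b(y)\big).
\]
We integrate against $G_\delta(x-y)$. The last claim then follows from \eqref{JJ} and \eqref{all}.
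\end{proof}

By Remark \ref{R.ass}, Theorem \ref{T.main} applies with $\sigma=1$ whenever \cite[Theorem 4.3]{TZ} does. For the power model it gives the following.

\begin{corollary}\label{C.power}
Let $d\ge1$ and $q,r>1$. Let $H=\frac1r|p|^r+V(x)$ and $f=m^{q-1}$, and assume {\rm(H3)} and $\|V\|_{\calC^{1,1}}+\|\bar m\|_{\calC^{1,1}}\le C_0$. Then \eqref{new} holds with $\sigma=2$, and
\[
\|m_\nu-m\|_{L^q(\Omega)}\le C\nu^{1/\max\{q,2\}}.
\]
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{T.main} and Remark \ref{R.ass}. If $q\ge2$, then $|m_\nu-m|^q\le|m_\nu^{q/2}-m^{q/2}|^2$. If $q<2$, then $|m_\nu-m|\le\frac2q(m_\nu+m)^{1-q/2}|m_\nu^{q/2}-m^{q/2}|$, and we conclude by H\"older's inequality and \eqref{bounds}.
\end{proof}

\begin{remark}\label{R.TZ}
1. Step 4 of the proof of \cite[Theorem 4.3]{TZ} bounds both errors by $\Phi(0)-\Phi(\nu)$. It does so by applying a coercivity lemma, stated for two competitors with the same viscosity, to competitors with viscosities $\nu$ and $0$. This omits the last term of \eqref{key}, which is formally $-\nu\iint Du_\nu\cdot Dm$. Some correction is necessary, because $\Phi(0)-\Phi(\nu)$ can be negative (Theorem \ref{T.sharp}). Our proofs do not use that step. Estimate \eqref{m2} contains the density estimate of \cite{TZ} in full.

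2. In \eqref{m3} with $\nu'=0$, the weight can be replaced by $m$ whenever
\[
m\le\Lambda\big(G_\nu*m+\nu^{\sigma/2}\big)\quad\text{a.e.\ in }\Omega,
\]
at the cost of a factor $\Lambda$. Indeed, (H5-1) with $\xi=0$ and \eqref{bounds} give $\iint_\Omega|J_1(x,Du_\nu)-J_1(x,Du)|^2\le C$. The condition holds if $m$ lies between two positive constants. It also holds if $m(t,\cdot)$ satisfies (I$_\sigma$) uniformly in $t$.
\end{remark}

\section{Convergence of $Du_\nu$ -- Unaveraged Weights}\label{S5}

To remove the average from the weight, we take $\tau$ constant and send it to zero. The last term of \eqref{key} then has to be estimated. We do this in two settings, both of which include $H=\frac12|p|^2$, $f=m$.

\begin{theorem}\label{T.weight}
Assume {\rm(H1)--(H3)}, {\rm(H4$_2$)}, {\rm(I$_2$)}, {\rm(H5-1)} and {\rm(H5-2)}. Suppose that $q\le2\le r$, and that
\[
|J_2(x,\rho_1)-J_2(x,\rho_2)|\ge c_0\big|\rho_1^{q/2}-\rho_2^{q/2}\big|\qquad\text{for all }\rho_1,\rho_2\ge0 .
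\]
Then for all $\nu,\nu'\in[0,1]$,
\[
\iint_\Omega(m_\nu+m_{\nu'})\,|J_1(x,Du_\nu)-J_1(x,Du_{\nu'})|^2\le C|\nu-\nu'| .
\]
\end{theorem}

\begin{proof}
Let $(a,b)$ be $(\nu,\nu')$ or $(\nu',\nu)$, and put $\delta:=|a-b|\le1$.

{\bf Step 1.} We first recover the Sobolev estimate of \cite{GM}, uniformly in the viscosity. For $s>0$, Proposition \ref{P.key} gives
\begin{equation}\label{bb}
\calH^s_{b,b}+\calF^s_{b,b}\le Cs .
\end{equation}
Set $g:=m_b^{q/2}\in L^2(\Omega)$. By Plancherel's identity, (H5-2) and \eqref{JJ},
\begin{align*}
2\int_0^T\sum_{k\in\bbZ^d}\big(1-e^{-4\pi^2|k|^2s}\big)|\hat g(t,k)|^2\,dt
&=\int_0^T\!\!\iint_{\bbT^{2d}}G_s(x-y)|g(t,x)-g(t,y)|^2\\
&\le C\calF^s_{b,b}\le Cs .
\end{align*}
Dividing by $s$ and letting $s\to0$, we obtain $\|Dg\|_{L^2(\Omega)}\le C$. Since $q\le2$, the chain rule gives $Dm_b=\frac2qm_b^{1-q/2}Dg$.

{\bf Step 2.} Let $\zeta:=G_s*m_b$. As $m_b^{2-q}\le1+m_b$, the Cauchy--Schwarz inequality gives
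\[
|D\zeta|^2\le C(1+\zeta)\,G_s*|Dg|^2 .
\]
By (H2) and Young's inequality, $|p|^r\le C\big(\Gamma_H(x,p,\xi)+1+|\xi|^{r'}\big)$. Hence $\iint_\Omega\zeta|Du_a|^r\le C(1+\calH^s_{a,b})$. Using $r\ge2$ and \eqref{bounds}, we deduce that
\[
\delta\,\Big|\iint_\Omega Du_a\cdot D\zeta\Big|\le C\delta\Big(\iint_\Omega(1+\zeta)|Du_a|^2\Big)^{1/2}\le C\delta\big(1+\calH^s_{a,b}\big)^{1/2}\le\tfrac12\calH^s_{a,b}+C\delta .
\]

{\bf Step 3.} Insert this and \eqref{m1} into \eqref{key} with $\tau\equiv s$. Since $\calH^s_{a,b}$ is finite, we get $\calH^s_{a,b}\le C(\delta+s)$. By \eqref{bb} and Lemma \ref{L.tri},
\[
\iint_\Omega(G_s*m_b)\,|J_1(x,Du_a)-J_1(x,Du_b)|^2\le C(\delta+s).
\]
Along a sequence $s\to0$ we have $G_s*m_b\to m_b$ a.e., and Fatou's lemma finishes the proof.
\end{proof}

For a quadratic Hamiltonian, an entropy identity takes the place of the Sobolev estimate. We then need neither (I$_2$) nor a restriction on $q$.

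\begin{theorem}\label{T.quad}
Let $H=\frac12|p|^2+V(x)$, and assume {\rm(H1)--(H3)}, {\rm(H4$_2$)} and {\rm(H5-2)}. Then for all $\nu\in(0,1]$,
\[
\iint_\Omega|J_2(x,m_\nu)-J_2(x,m)|^2+\iint_\Omega m_\nu|Du_\nu-Du|^2\le C\nu .
\]
\end{theorem}

\begin{proof}
Here $\xi_\nu=Du_\nu$ and $\Gamma_H(x,p,\xi)=\frac12|p-\xi|^2$. Let $s\in(0,1]$, and recall that $\omega(s)\le C\sqrt s$ by (H3).

{\bf Step 1.} Apply \eqref{key} with $(a,b)=(\nu,0)$ and $\tau(t)=s+\nu t$, and let $s\to0$. This gives $\Phi(\nu)-\Phi(0)\le C\nu$. Next apply \eqref{key} with $\tau\equiv s$ to the pairs $(0,\nu)$ and $(\nu,\nu)$. With $\zeta:=G_s*m_\nu$, we obtain
\begin{equation}\label{q1}
\calH^s_{0,\nu}+\calF^s_{0,\nu}\le C(\nu+\sqrt s)+\nu\iint_\Omega Du\cdot D\zeta,\qquad
\calH^s_{\nu,\nu}+\calF^s_{\nu,\nu}\le C\sqrt s .
\end{equation}

{\bf Step 2.} The function $\zeta$ is smooth in $x$ and bounded below by $\min G_s>0$. Put
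\[
\eta:=\frac{G_s*(m_\nu Du_\nu)}{\zeta},\qquad I:=\iint_\Omega\frac{|D\zeta|^2}{\zeta}<\infty .
\]
By \eqref{zeta}, $\partial_t\zeta=\nu\Delta\zeta+\nabla\cdot(\zeta\eta)$. Multiplying by $\log\zeta$ and integrating, we find
\[
\nu I+\iint_\Omega\eta\cdot D\zeta=\int_{\bbT^d}\zeta(0)\log\zeta(0)-\int_{\bbT^d}\zeta(T)\log\zeta(T)\le\log\|\bar m\|_\infty .
\]
Here we used that a probability density on $\bbT^d$ has nonnegative entropy. By Jensen's inequality, $\frac12\iint_\Omega\zeta|Du-\eta|^2\le\calH^s_{0,\nu}$. Hence
\[
\nu\iint_\Omega Du\cdot D\zeta\le\frac14\iint_\Omega\zeta|Du-\eta|^2+\nu^2I+\nu\iint_\Omega\eta\cdot D\zeta\le\frac12\calH^s_{0,\nu}+\nu\log\|\bar m\|_\infty .
\]

{\bf Step 3.} It now follows from \eqref{q1} that $\calH^s_{0,\nu}+\calF^s_{0,\nu}\le C(\nu+\sqrt s)$. We apply Lemma \ref{L.tri} with $(a,b)=(0,\nu)$, let $s\to0$, and use Fatou's lemma.
\end{proof}

\section{Optimality of the Rates}\label{S6}

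The constant in Theorem \ref{T.main} depends on the data only through $C_0$ and $c_0$. We show that no estimate with this property can have a better rate in \eqref{m1} or \eqref{m2}. The examples use a potential that oscillates at a scale close to $\sqrt\nu$. The first-order population gathers in its wells, and the viscous population does not.

\begin{theorem}\label{T.sharp}
Let $d\ge1$, $T>0$ and $\sigma\in[1,2]$, and take $\bar m\equiv1$, $\bar u\equiv0$.
\begin{enumerate}[itemsep=3pt]
\item Let $q,r>1$. There are positive constants $C_0,c_0,c,\nu_0$ with the following property. For each $\nu\in(0,\nu_0]$, there are $H$ and $f$ satisfying {\rm(H1)--(H3)}, {\rm(H4$_\sigma$)}, {\rm(I$_\sigma$)}, {\rm(H5-1)} and {\rm(H5-2)} with the constants $C_0,c_0$, for which
\[
\Phi(\nu)-\Phi(0)\ge c\,\nu^{\sigma/2},\qquad\iint_\Omega|J_2(x,m_\nu)-J_2(x,m)|^2\ge c\,\nu^{\sigma/2}.
\]
\item For each $\kappa>\sigma/2$, there are $q,r$, a fixed coupling $f(m)$ with a fixed $J_2(m)$, and Hamiltonians $\frac1r|p|^r+V_N(x)$ that satisfy the same assumptions uniformly in $N$, such that
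\[
\nu_N^{-\kappa}\iint_\Omega|J_2(m_{\nu_N})-J_2(m)|^2\to\infty
\]
for some $\nu_N\to0$. Here both densities correspond to the potential $V_N$.
\end{enumerate}
In both parts, the data also satisfy condition {\rm(H4)} of \cite{TZ} with uniform constants.
\end{theorem}

\begin{proof}
{\bf Step 1.} We begin with the facts common to both parts. For an integer $N\ge1$, let
\[
\ell:=\frac1{2\pi N},\qquad\lambda:=\ell^\sigma,\qquad\varphi(x):=\cos(x_1/\ell).
\]
Take $f=f(m)$ and $H(x,p)=h(p)+\lambda\varphi(x)$, where $h\ge h(0)=0$. Then $H^*=h^*-\lambda\varphi$, with $h^*\ge h^*(0)=0$. Since
\[
|G_s*(\lambda\varphi)-\lambda\varphi|\le\ell^\sigma\min\{1,s/\ell^2\}\le s^{\sigma/2},
\]
condition (H4$_\sigma$) holds uniformly in $N$. So does (H4) of \cite{TZ}, because $|\lambda D\varphi|\le1$.

Let $w_\nu:=-m_\nu\xi_\nu$, and set
\[
W_\nu:=\iint_\Omega m_\nu h^*(\xi_\nu),\qquad E_\nu:=\iint_\Omega\big(F(m_\nu)-F(1)\big),\qquad P_\nu:=\iint_\Omega m_\nu\varphi .
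\]
We have $W_\nu\ge0$, and $E_\nu\ge0$ by Jensen's inequality. The pair $(1,0)$ belongs to $\calK_\nu$ and has cost $TF(1)$. Hence, for all $\nu\in[0,1]$,
\begin{equation}\label{s1}
\Phi(\nu)-TF(1)=W_\nu+E_\nu-\lambda P_\nu\le0 .
\end{equation}
The function $z(t):=\int\varphi\,dm_\nu(t)$ satisfies $z(0)=0$ and $z'=-\nu\ell^{-2}z+\int w_\nu\cdot D\varphi$. For $\nu>0$, Duhamel's formula therefore gives
\begin{equation}\label{s2}
P_\nu\le\int_0^T|z|\,dt\le\frac\ell\nu\iint_\Omega|w_\nu| .
\end{equation}
For $0<\theta\le\frac12\min\{1,1/T\}$, consider
\[
\rho:=1+\theta t\varphi,\qquad w:=-\theta\ell\sin(x_1/\ell)\,e_1 .
\]
This pair belongs to $\calK_0$, and $\frac12\le\rho\le\frac32$. Therefore
\begin{equation}\label{s3}
\Phi(0)-TF(1)\le\iint_\Omega\rho\,h^*(-w/\rho)+\iint_\Omega\big(F(\rho)-F(1)\big)-\frac{\lambda\theta T^2}4 .
\end{equation}

{\bf Step 2.} For part (1), let $h_0(p):=\frac12|p|^2$ if $|p|\le1$, and $h_0(p):=|p|-\frac12$ otherwise. Take
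\[
h(p):=\ell^{2-\sigma}h_0(p)+(|p|-1)_+^r,\qquad f(m):=\lambda\min\{m,2\}+(m-2)_+^{q-1}.
\]
Conditions (H1) and (H2) hold uniformly in $N$. Recall that a convex function $k$ with $1$-Lipschitz gradient satisfies
\[
k(p)-k(p')-Dk(p')\cdot(p-p')\ge\tfrac12|Dk(p)-Dk(p')|^2 .
\]
We apply this to $h_0$ and to a primitive of $\min\{m,2\}$, and discard the remaining convex terms. It follows that (H5-1) and (H5-2) hold with $c_0=\frac12$ and
\[
J_1=\ell^{1-\sigma/2}Dh_0,\qquad J_1^*=J_1\circ(Dh)^{-1},\qquad J_2=\sqrt\lambda\,\min\{m,2\},\qquad J_2^*=J_2\circ f^{-1}.
\]

For $|\xi|\le\ell^{2-\sigma}$ we have $h^*(\xi)=\frac12\ell^{\sigma-2}|\xi|^2$. The pair in \eqref{s3} satisfies $|w/\rho|\le\ell\le\ell^{2-\sigma}$, so
\[
\Phi(0)-TF(1)\le\lambda\Big(\frac{\theta^2T}2+\frac{\theta^2T^3}{12}-\frac{\theta T^2}4\Big)=:-2c_1\lambda .
\]
We fix $\theta=\theta(T)$ so small that $c_1>0$. Then \eqref{s1} gives $P_0\ge2c_1$.

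{\bf Step 3.} By \eqref{s1}, $W_\nu+E_\nu\le\lambda T$ for all $\nu\in[0,1]$. Choosing $p$ parallel to $\xi$ with $|p|=\lambda/\ell\le1$ in the definition of $h^*$, we get $h^*(\xi)\ge\lambda\big(|\xi|/\ell-\frac12\big)$. Thus $\iint_\Omega|w_\nu|\le\frac32T\ell$. By \eqref{s2},
\[
P_\nu\le c_1\qquad\text{whenever }\nu\ge\mu\ell^2,\quad\mu:=\frac{3T}{2c_1}.
\]
Given a small $\nu$, let $N$ be the least integer for which $\nu\ge\mu\ell^2$. Then $N\ge2$ and $\ell^2\ge\nu/(4\mu)$, so $\lambda$ is comparable to $\nu^{\sigma/2}$. By \eqref{s1}, $\Phi(\nu)-TF(1)\ge-c_1\lambda$. Hence $\Phi(\nu)-\Phi(0)\ge c_1\lambda$, which is the first lower bound.

Jensen's inequality for the primitive of $\min\{m,2\}$ shows that $\frac1q\iint_\Omega(m_\nu-2)_+^q\le E_\nu\le\lambda T$, and the same bound holds for $m$. For $\nu$ small we conclude that
\[
\iint_\Omega\big|\min\{m_\nu,2\}-\min\{m,2\}\big|\ge P_0-P_\nu-C\lambda^{1/q}\ge\frac{c_1}2 .
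\]
By the Cauchy--Schwarz inequality, $\iint_\Omega|J_2(m_\nu)-J_2(m)|^2\ge\lambda c_1^2/(4T)$. This proves part (1).

{\bf Step 4.} For part (2), let $q\ge2$ and $r'\in[\sigma,2]$ with $r'>1$. Take $V_N:=\lambda\varphi$ and
\[
h(p):=\tfrac1r|p|^r,\qquad f(m):=1+|m-1|^{q-2}(m-1),\qquad J_2(m):=|m-1|^{q/2-1}(m-1).
\]
Up to an affine function, $F$ equals $\frac1q|m-1|^q$. So (H5-2) follows from the inequality for $\frac1q|p|^q$ recalled in Remark \ref{R.ass}.

Use \eqref{s3} with $\theta=\eps\lambda^{1/(q-1)}$. Its first two terms are at most
\[
C(\theta\ell)^{r'}+C\theta^q\le C\big(\eps^{r'-1}+\eps^{q-1}\big)\lambda\theta .
\]
For a small $\eps$ independent of $N$, \eqref{s1} and \eqref{s3} then give $P_0\ge\theta T^2/8$. On the other hand, H\"older's inequality and \eqref{s1} give
\[
\iint_\Omega|w_\nu|\le CW_\nu^{1/r'}\le C(\lambda P_\nu)^{1/r'}.
\]
Together with \eqref{s2}, this yields $P_\nu^{1/r}\le C\ell\lambda^{1/r'}/\nu$. Choose $\nu_N:=M\ell\lambda^{1/r'}\theta^{-1/r}$, with $M$ so large that $P_{\nu_N}\le\theta T^2/16$. Then $\nu_N$ is a constant multiple of $\ell^\gamma$, where
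\[
\gamma:=1+\frac\sigma{r'}-\frac\sigma{r(q-1)}\ge1 .
\]
Since $\|m_{\nu_N}-m\|_{L^1(\Omega)}\ge P_0-P_{\nu_N}\ge\theta T^2/16$, there are constants $c,c',c''>0$, independent of $N$, such that
\[
\iint_\Omega|J_2(m_{\nu_N})-J_2(m)|^2\ge c\iint_\Omega|m_{\nu_N}-m|^q\ge c'\theta^q=c''\nu_N^{\sigma q'/\gamma}.
\]
The exponent $\sigma q'/\gamma$ tends to $\sigma/2$ as $q\to\infty$ and $r'\to\sigma$. It is therefore smaller than $\kappa$ for a suitable choice of $q$ and $r$.
\end{proof}

\section{Open problems}\label{S7}

We end with three questions that our arguments leave open.

\begin{enumerate}[itemsep=3pt]
\item Does \eqref{m3}, with $\nu'=0$, hold with the weight $m$ under the assumptions of Theorem \ref{T.main}? We know this only in the situations of Remark \ref{R.TZ} and Theorem \ref{T.weight}.

\item The data in Theorem \ref{T.sharp} vary with $\nu$. Is the exponent $\sigma/2$ also optimal for one fixed set of data? For $H=\frac1r|p|^r$, $f=m^{q-1}$ and smooth data, we do not claim that the exponent $1$ of Corollary \ref{C.power} is optimal. What is the exact exponent for given $q$ and $r$?

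\item Theorem \ref{T.quad} does not need (I$_2$). Under (H4$_2$), does the density error remain $O(\nu)$ for $\bar m\in\calC^1$ when $H$ is not quadratic?
\end{enumerate}

\end{document}
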